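\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Dist}{\mathrm{Dist}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbR}{\mathbb R}
\newcommand{\para}[1]{\setcounter{equation}{0}\medskip\noindent(#1)\ }
\newcommand{\heading}[1]{\medskip\begin{center}{\bf #1}\end{center}}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\title{\bf Frobenius splittings of $\Dist(G)$\\ compatible with a Borel subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
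Gros and Kaneda split the Frobenius endomorphism of the distribution algebra of
a reductive group $G$ by a non-unital map which preserves the two Borel
subalgebras. We construct and classify, in every characteristic, all the
Frobenius-linear splittings that preserve one Borel subalgebra, or both.
The associated contractions preserve good filtrations and tilting modules.
For $G$ simple and simply connected, a unital splitting of the first kind exists
exactly for the classical groups in very good characteristic, and one of the
second kind exactly when the type is moreover $A$ or $C$.
\end{abstract}

\heading{Introduction}

Let $\Bbbk$ be a perfect field of characteristic $p>0$, for instance $\bbF_p$,
and $G$ a split connected reductive group over $\Bbbk$, with opposite Borel
subgroups $B$ and $B^+$, split maximal torus $T=B\cap B^+$, character group
$\Lambda$ and Weyl group $W$. Gros and Kaneda proved that the Frobenius
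endomorphism of $\Dist(G)$ has a multiplicative section $\phi$, first for $G$
semisimple and simply connected \cite[(1.4)]{GK11}, then in general \cite{GK17}.
The transpose of $\phi$ is a Frobenius splitting of the variety $G$
(cf.\ \cite{BS}), and we reserve the word \emph{splitting} for multiplicative
sections with this property. The map $\phi$ also preserves $\Dist(B)$ and
$\Dist(B^+)$, which is why it can be applied to the flag variety. It is not
unital, however: the contraction $M^\phi=\phi(1)M$ of a $G$-module $M$ retains
only the weights lying in $p\Lambda$.

We determine all the splittings that preserve $\Dist(B)$. Call a subset
$\Omega\subset\Lambda$ \emph{admissible} if it contains $0$, is stable under
$W$, injects into $\Lambda/p\Lambda$, and satisfies
$|\langle\eta,\alpha^\vee\rangle|<p$ for all $\eta\in\Omega$ and all roots
$\alpha$. To each admissible set we attach a splitting $\Phi_\Omega$ preserving
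$\Dist(B)$, whose contraction has weight spaces
\[
(M^{\Phi_\Omega})_\lambda=\bigoplus_{\eta\in\Omega}M_{p\lambda+\eta},
\]
and we prove that up to conjugation there are no others (Theorem 2.4). The
theorem of Gros and Kaneda is the existence statement for $\Omega=\{0\}$.
One can preserve $\Dist(B^+)$ as well if and only if
$\sum_{\eta\in\Omega}e^\eta$ is the character of a $G$-module, and the
splitting is then given by a closed formula (Theorem 2.5). All these
contractions preserve good filtrations and tilting modules (Theorem 3.1).

The classification tells us exactly when the idempotent $\phi(1)$ can be
replaced by $1$. Let $G$ be simple and simply connected. A unital splitting
preserving $\Dist(B)$ exists if and only if $G$ has type $A_{n-1}$ with
$p\nmid n$, or type $B$, $C$ or $D$ with $p\ne2$. One preserving both Borel
subalgebras exists if and only if $G=\SL_n$ with $p\nmid n$ or $G=\Sp_{2n}$ with
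$p\ne2$ (Theorem 4.1). For the exceptional groups neither exists, however large
$p$ may be.

The construction of $\phi$ extends that of \cite{G} for $\SL_2$. It rests on
Lusztig's quantum splitting \cite[Ch.~35]{Lu}, which had been used by
Littelmann \cite{Li} and Kumar--Littelmann \cite{KL} and extended to the
modified algebra by McGerty \cite{Mc}. Lonergan \cite{Lo} found a unital section
for $\SL_2$ and $p\geq3$; it does not preserve $\Dist(B)$. Yoshii \cite{Y}
obtained tensor factorizations of $\Dist(G)$ from a section that is only linear.
Our starting point is Donkin's isomorphism
$M^\phi\simeq\Hom_{G_1}(\St\otimes\St,M)^{[-1]}$ \cite[2.1]{GK18}, where $\St$
is the Steinberg module and $G_1$ the Frobenius kernel; it shows that
contraction by $\phi$ preserves good filtrations \cite{GK18,A}. We read it in
the opposite direction, and recover a splitting from a $G$-module that is
projective over $G_1$. The main step is then to show that each Borel subalgebra
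preserved by the splitting forces a Steinberg tensor factor in this module.

Section 1 sets up the correspondence between splittings and modules, and
Section 2 contains the classification. Section 3 treats the contractions and the
map of Kumar and Littelmann. Section 4 is about unital splittings. There we also
show that the regular module of a Frobenius kernel extends to a tilting module
for $\SL_n$ and $\Sp_{2n}$ in all characteristics, and for the spin groups in
odd characteristic.

\heading{$1^\circ$ Splittings on $\Dist(G)$ and projective modules}

Let $R$ be the root system, $R^+$ the positive system for which the roots of $B$
are negative, and $\alpha_1,\dots,\alpha_\ell$ the simple roots. Let $U$, $U^+$
be the unipotent radicals of $B$, $B^+$. The algebras $\Dist(U^+)$ and
$\Dist(U)$ are generated by the divided powers $E_i^{(n)}$ and $F_i^{(n)}$
respectively. Modules over group schemes are rational and finite dimensional.
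We write $L(\lambda)$, $\nabla(\lambda)$, $T(\lambda)$ for the simple, induced
and indecomposable tilting $G$-modules, and $?^{[1]}$, $?^{[-1]}$ for twisting
and untwisting by Frobenius. Our general reference is \cite{J}.

\para{1.1}
In this section $H$ is one of $G,B,B^+,T$. We write $H_1$ for its Frobenius
kernel and $I(H)$ for the augmentation ideal of $\Dist(H)$, and we put
$D=\Dist(G)$, $D_1=\Dist(G_1)$. The Hopf algebra $D$ is cocommutative; its
coproduct, antipode and counit are $\Delta x=\sum x_{(1)}\otimes x_{(2)}$, $S$
and $\varepsilon$. A $\Dist(H)$-stable subspace of an $H$-module is an
$H$-submodule \cite[I.7.15]{J}. For $\eta\in\Lambda$, let
$\mu_\eta\in\Dist(T_1)$ be the idempotent projecting onto the weights in
$\eta+p\Lambda$.

Let $Fr$ be the Frobenius endomorphism given by the split $\bbF_p$-form of $G$,
and $\Fr=\Dist(Fr)$. It maps $\Dist(H)$ onto itself, and its kernel on $D$ is
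$DI(G_1)=I(G_1)D$. Put $\delta=(\id\otimes\Fr)\Delta$. For $x\in\Dist(H)$ the
equality $\delta x=x\otimes1$ says that $x(f\cdot Fr^\sharp g)=x(f)g(1)$ for all
$f,g\in\Bbbk[H]$. Hence
\begin{equation}
\Dist(H_1)=\{x\in\Dist(H)\mid\delta x=x\otimes1\}.
\end{equation}

A \emph{splitting} is a linear map $\Phi:D\to D$ such that
\begin{itemize}
\item[(a)] $\Phi(xy)=\Phi(x)\Phi(y)$ and $\Fr\circ\Phi=\id$;
\item[(b)] $\Phi$ is the transpose of a linear map
$\sigma:\Bbbk[G]\to\Bbbk[G]$ satisfying $\sigma(f\cdot Fr^\sharp g)=\sigma(f)g$.
\end{itemize}
The identity in (b) is equivalent to
\begin{equation}
\delta\circ\Phi=(\Phi\otimes\id)\circ\Delta .
\end{equation}
We shall see in (2.4) that $\phi$ satisfies (b). This condition excludes
artificial unital sections such as $x\mapsto\phi(x)+\varepsilon(x)(1-\mu_0)$.
We call $\Phi$ a \emph{$B$-splitting} if it preserves $\Dist(B)$, and
\emph{triangular} if it preserves both $\Dist(B)$ and $\Dist(B^+)$. The
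conjugate of a splitting by a unit of $D_1$ is a splitting.

\para{1.2}
The first lemma is the standard computation for cleft extensions
(cf.\ \cite{DT}), with an idempotent in place of the unit.

\begin{lem}
Let $\Phi$ be a splitting preserving $\Dist(H)$. Put $\mu=\Phi(1)$ and
$\pi(x)=\sum x_{(1)}\Phi(\Fr\,Sx_{(2)})$. Then $\mu\in\Dist(H_1)$,
$\pi(\Dist(H))\subset\Dist(H_1)\mu$, and the map
\[
\Dist(H_1)\mu\otimes\Dist(H)\to\Dist(H)\mu,\qquad a\otimes y\mapsto a\Phi(y),
\]
is bijective with inverse $(\pi\otimes\id)\delta$.
\end{lem}

\begin{proof}
By (1.1.2) and cocommutativity, $\delta\mu=\mu\otimes1$ and
\[
\delta\pi(x)=\sum x_{(1)}\Phi(\Fr\,Sx_{(3)})\otimes\Fr(x_{(2)}Sx_{(4)})
=\pi(x)\otimes1 .
\]
As $\pi(x)\mu=\pi(x)$, the first two assertions follow from (1.1.1). Next,
$\sum\pi(x_{(1)})\Phi(\Fr\,x_{(2)})=x\mu$. Finally, for $a\in\Dist(H_1)\mu$ we
have $\delta(a\Phi(y))=\sum a\Phi(y_{(1)})\otimes y_{(2)}$. This gives
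$\pi(a\Phi(y))=\varepsilon(y)a$, and then
$(\pi\otimes\id)\delta(a\Phi(y))=a\otimes y$.
\end{proof}

\para{1.3}
A \emph{triple} $(Q,u,\mu)$ consists of a $G$-module $Q$, an idempotent
$\mu\in D_1$ and a vector $u\in\mu Q$, such that $a\mapsto au$ is a bijection
$D_1\mu\to Q$ and some $G$-linear form $\tau:Q\to\Bbbk$ is nonzero on $u$.
Given a triple, define $\pi:D\to D_1\mu$ by $xu=\pi(x)u$.

\begin{prop}
{\rm(i)} A triple determines a splitting $\Phi$ with $\Phi(1)=\mu$, by
\begin{equation}
\Phi(\Fr\,x)=\sum x_{(1)}\pi(Sx_{(2)}).
\end{equation}
If $M$ is a $G$-module, $f\mapsto f(u)$ identifies $\Hom_{G_1}(Q,M)^{[-1]}$ with
the space $M^\Phi=\mu M$ on which $D$ acts through $\Phi$.

{\rm(ii)} Every splitting comes from a triple, which is unique up to
isomorphism.

{\rm(iii)} $\Phi$ preserves $\Dist(H)$ if and only if $\mu\in\Dist(H_1)$ and
$\Dist(H_1)u$ is an $H$-submodule of $Q$.
\end{prop}

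\begin{proof}
(i) Let $\theta(x)$ be the right side of (1), and let $M$ be any $D$-module. The
algebra $D$ acts on $\Hom_\Bbbk(Q,M)$ by $(xf)(v)=\sum x_{(1)}f(Sx_{(2)}\,v)$.
The space of $D_1$-invariants, $\Hom_{D_1}(Q,M)$, is a submodule killed by
$\ker\Fr$. Evaluation at $u$ maps it bijectively onto $\mu M$, and
$(xf)(u)=\theta(x)f(u)$ for $f$ in it. Take $M=D$ and $f(u)=\mu$. Then
$\theta(x)=(xf)(u)$, so $\theta$ kills $\ker\Fr$, and
$\theta(xy)=\theta(x)\,(yf)(u)=\theta(x)\theta(y)$. Thus $\Phi$ is well defined
and multiplicative, and $M^\Phi$ is as stated.

Applying $\tau$ to $xu=\pi(x)u$ gives $\varepsilon\pi=\varepsilon$. As
$\Fr=\varepsilon$ on $D_1$, we get $\Fr\circ\Phi=\id$. By (1.1.1),
$\delta\theta(x)=\sum\theta(x_{(1)})\otimes\Fr\,x_{(2)}$, which is (1.1.2). If
$f\in\Bbbk[G]$ is a matrix coefficient of a $G$-module $M$, then $f\circ\Phi$ is
a matrix coefficient of the $G$-module $M^\Phi$. So (b) holds.

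(ii) Given $\Phi$, put $\mu=\Phi(1)$ and $Q=D\mu/D\Phi(I(G))$. Let $u$ be the
class of $\mu$, and let $\tau$ be induced by $\varepsilon$. By (1.2),
$D_1\mu\to Q$ is bijective and $xu=\pi(x)u$ for the map $\pi$ defined there. A
linear form on $Q\simeq D_1\mu$ is given by some $f\in\Bbbk[G]$, and its
coefficient $x\mapsto f(\pi(x))$ is the regular function
$\sum f_{(1)}\cdot S\,Fr^\sharp\sigma(f_{(2)})$. This embeds $Q^*$ in $\Bbbk[G]$
as a subspace stable under left translation by $D$, so $Q$ is a $G$-module. The
triple gives back $\Phi$, because
\[
\sum x_{(1)}\pi(Sx_{(2)})=\sum x_{(1)}\,Sx_{(2)}\,\Phi(\Fr\,x_{(3)})
=\Phi(\Fr\,x).
\]
In any triple giving $\Phi$, the invariance of $\id_Q$ shows that
$\Phi(y)u=\varepsilon(y)u$. Its module is therefore a quotient of
$D\mu/D\Phi(I(G))$, and the dimensions are equal.

(iii) The conditions are necessary by (1.2). If they hold, then
$\pi(\Dist(H))\subset\Dist(H_1)\mu$, and we apply (1).
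\end{proof}

\para{1.4}
By the description $Q=D\mu/D\Phi(I(G))$, conjugate splittings have isomorphic
modules $Q$. We need the following converse.

\begin{lem}
Let $A=\Dist(H_1)$. Let $(Q,u,\mu)$ and $(Q,u',\mu')$ be triples with
$\mu,\mu'\in A$ and $Au=Au'$. Their splittings $\Phi$, $\Phi'$ are conjugate by
a unit of $A$.
\end{lem}

\begin{proof}
Write $u'=au$ and $u=bu'$ with $a\in\mu'A\mu$ and $b\in\mu A\mu'$. Then $ba=\mu$
and $ab=\mu'$. By the Krull--Schmidt theorem $A(1-\mu)\simeq A(1-\mu')$, so
there are similar elements $a',b'$ for $1-\mu$ and $1-\mu'$. Then $g=a+a'$ is a
unit with inverse $b+b'$. Since $f(u')=af(u)$ for $f\in\Hom_{D_1}(Q,D)$, we have
$\Phi'(y)a=a\Phi(y)$. Hence $\Phi'(y)=a\Phi(y)b=g\Phi(y)g^{-1}$.
\end{proof}

\heading{$2^\circ$ Classification}

In (2.1)--(2.3) we assume that the derived group of $G$ is simply connected.
Choose $\rho\in\Lambda$ with $\langle\rho,\alpha_i^\vee\rangle=1$ for all $i$,
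and put $\St=L((p-1)\rho)$. This module is projective over $G_1$, and it
restricts to $\ind_B^{G_1B}((p-1)\rho)$ \cite[II.3.18, II.10.2]{J}. Let
$v_+\in\St$ be a highest and $v_-\in\St^*$ a lowest weight vector, with
$v_-(v_+)=1$. They generate $\St$ and $\St^*$ freely over $\Dist(U_1)$ and
$\Dist(U_1^+)$ respectively. So for every $G_1$-module $N$ the action maps
\begin{equation*}
\Dist(U_1^+)\otimes(v_-\otimes N)\to\St^*\otimes N,\qquad
\Dist(U_1)\otimes(v_+\otimes N)\to\St\otimes N
\tag{$*$}
\end{equation*}
are bijective.

\para{2.1}
Among $G$-modules, this property characterizes the tensor products with a
Steinberg module.

\begin{prop}
Let $Q$ be a $G$-module and $Q'$ a $B$-submodule such that
$\Dist(U_1^+)\otimes Q'\to Q$ is bijective. Then there are a $G$-module $N$ and
an isomorphism of $G$-modules $Q\simeq\St^*\otimes N$ carrying $Q'$ onto
$v_-\otimes N$. The same holds with $B,U^+,\St^*,v_-$ replaced by
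$B^+,U,\St,v_+$.
\end{prop}

\begin{proof}
The restriction $Q^*\to Q'^*$ induces a $G_1B$-linear map
$Q^*\to\ind_B^{G_1B}Q'^*$. It is injective because $Q'$ generates $Q$ over
$D_1$, and hence bijective by dimension. Put $X=Q'^*\otimes(1-p)\rho$. We show
that this $B$-module extends to $G$.

Let $P_i\supset B$ be the minimal parabolic subgroup attached to $\alpha_i$. The
functors $\ind_B^{G_1B}$ and $\ind_{P_i}^{G_1P_i}$ are exact and multiply
dimensions by a power of $p$. Transitivity of induction, the tensor identity and
\cite[I.6.11]{J} give, for all $j\geq0$,
\begin{align*}
\ind_{P_i}^{G_1P_i}\,\mathrm R^j\ind_B^{P_i}(X\otimes(-\rho))
&\simeq\mathrm R^j\ind_{G_1B}^{G_1P_i}\,\ind_B^{G_1B}(Q'^*\otimes(-p\rho))\\
&\simeq\mathrm R^j\ind_{G_1B}^{G_1P_i}(Q^*\otimes(-p\rho))\\
&\simeq Q^*\otimes(\mathrm R^j\ind_B^{P_i}(-\rho))^{[1]}=0 .
\end{align*}
Thus the vector bundle defined by $X$ on $P_i/B\simeq\mathbb P^1$ has no
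cohomology after twisting by $\mathcal O(-1)$. Being a sum of line bundles, it
is trivial. Therefore the evaluation $\ind_B^{P_i}X\to X$ is bijective, and $X$
extends to $P_i$.

By a theorem of Cline, Parshall and Scott \cite{CPS78}, a $B$-module that
extends to every $P_i$ extends to $G$. (Indeed the Bott--Samelson resolution of
$G/B$ identifies $\ind_B^G$ with the composite of the $\ind_B^{P_i}$ along a
reduced word for the longest element $w_0$, so $\ind_B^GX\to X$ is bijective.)
Write $X=N^*$ with $N$ a $G$-module. The tensor identity now gives a
$G_1B$-isomorphism
\[
Q^*\simeq\ind_B^{G_1B}((p-1)\rho\otimes N^*)\simeq\St\otimes N^*,
\]
under which the restriction to $Q'$ becomes $v_-\otimes\id$. A $B$-linear map
between $G$-modules is $G$-linear \cite[II.4.7]{J}, and it remains to dualize.
For the last assertion, replace $R^+$ by $-R^+$ and $\rho$ by $-\rho$.
\end{proof}

\para{2.2}
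Let $W_p=W\ltimes p\bbZ R$ act on $\Lambda\otimes\bbR$ without shift, and put
\[
\Pi=\{x\in\Lambda\otimes\bbR\mid|\langle x,\alpha^\vee\rangle|<p
\text{ for all }\alpha\in R\}.
\]
The dominant points of $\Pi$ lie in the closed fundamental alcove, which is a
fundamental domain for $W_p$. Hence two points of $\Pi$ that are conjugate under
$W_p$ are conjugate under $W$.

The $G_1T$-module $Z_\eta=\ind_{B_1T}^{G_1T}((p-1)\rho+\eta)$ has character
$e^\eta\ch\St$. The highest weights of its composition factors lie in the
linkage class $(p-1)\rho+W_p\eta$ \cite[II.9.2, II.9.15]{J}. A $G$-module is the
direct sum of its linkage components \cite[II.7.3]{J}, and by Steinberg's tensor
product theorem the $G_1T$-composition factors of a component lie in the same
linkage class. Since characters determine $G_1T$-composition factors, we obtain:
\begin{equation}
\parbox{0.85\textwidth}{if a $G$-module has character
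$\ch\St\cdot\sum_\eta c_\eta e^\eta$ and $\mathcal O$ is a $W_p$-orbit, then it
has a direct summand with character
$\ch\St\cdot\sum_{\eta\in\mathcal O}c_\eta e^\eta$.}
\end{equation}

\begin{lem}[cf.\ {\cite[5.5]{D07}}]
For each dominant $\nu\in\Lambda\cap\Pi$ there is a tilting module $T_\nu$,
projective over $G_1$, with character $\ch\St\cdot\sum_{\eta\in W\nu}e^\eta$.
We have $T_0=\St$.
\end{lem}

\begin{proof}
The weights of $T(\nu)$ lie in the convex set $\Pi$. Those in $W_p\nu$ therefore
lie in $W\nu$ and have multiplicity one. Apply (1) to the tilting module
$\St\otimes T(\nu)$.
\end{proof}

For a finite $W$-stable set $\Omega\subset\Lambda\cap\Pi$, let $N_\Omega$ be the
direct sum of the $T_\nu$ for the dominant $\nu\in\Omega$.

\para{2.3}
The modules $N_\Omega$ are rigid in the following sense.

\begin{prop}
Let $N$ be a $G$-module that is free over $\Dist(U_1)$. Suppose that
$\ch N=\ch\St\cdot\sum_{\eta\in\Omega}e^\eta$, where $\Omega$ injects into
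$\Lambda/p\Lambda$. Then $\Omega$ is $W$-stable, $\Omega\subset\Pi$, and
$N\simeq N_\Omega$.
\end{prop}

\begin{proof}
The set $\Omega$ is $W$-stable because $\ch N$ and $\ch\St$ are $W$-invariant.
By injectivity, a $W_p$-orbit meets $\Omega$ in at most one $W$-orbit. Direct
summands of $N$ are again free over the local algebra $\Dist(U_1)$. So by
(2.2.1) we may assume, in proving $\Omega\subset\Pi$, that $\Omega$ is a single
$W$-orbit.

If $\Omega\not\subset\Pi$, there are $\eta\in\Omega$ and $i$ with
$m=\langle\eta,\alpha_i^\vee\rangle\geq p$. Since $\eta$ and
$s_i\eta=\eta-m\alpha_i$ are not congruent modulo $p\Lambda$, we have $p\nmid m$,
so $m>p$. Let $U'$ be the unipotent radical of $P_i$, and $\bar N$ the
$P_i$-module of $U'_1$-coinvariants of $N$. The module $N$ is free over the
Frobenius kernel of $U=U'U_{-\alpha_i}$, and so over that of its conjugate
$U'U_{\alpha_i}$. Hence $\bar N$ is free over both $\Bbbk[F_i]/(F_i^p)$ and
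$\Bbbk[E_i]/(E_i^p)$, and
\[
\ch\bar N=\sum_{\eta'\in\Omega}\sum_{j=0}^{p-1}e^{(p-1)\rho+\eta'-j\alpha_i}.
\]
As $\Omega$ lies on a sphere, it meets the line $\eta+\bbR\alpha_i$ only in
$\eta$ and $s_i\eta$. Put $\xi=(p-1)\rho+\eta$. Then the weights $\xi-j\alpha_i$,
$0\leq j<p$, have multiplicity one in $\bar N$, while $\xi+\alpha_i$ and
$\xi-p\alpha_i$ do not occur. These $p$ weight spaces thus form a direct summand
for $E_i$ and $F_i$, free of rank one over each of the two algebras above.
Consequently $E_i^{(p-1)}F_i^{(p-1)}v\ne0$ for $0\ne v\in\bar N_\xi$. But
$E_iv=0$, so
\[
E_i^{(p-1)}F_i^{(p-1)}v=\binom{p-1+m}{p-1}v=0,
\]
because $p\nmid m$. This contradiction proves $\Omega\subset\Pi$.

We return to the general case. The module $N$ is free over the Frobenius kernel
of every root subgroup, so it is projective over $G_1T$ (\cite{CPS85}; see also
\cite[II.11.2, II.11.4]{J}). Projective $G_1T$-modules are determined by their
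characters, since the indecomposable ones have distinct highest weights
\cite[II.11.6]{J}. Hence $N\simeq N_\Omega$ over $G_1T$. It suffices to show
that $G$ acts trivially on $\Hom_{G_1}(N_\Omega,N)$, or equivalently that $0$ is
its only weight. The functor $\Hom_{G_1}(N_\Omega,?)$ is exact, so this space
has the same character as
\[
\bigoplus_{\eta\in\Omega}\Hom_{G_1}(N_\Omega,Z_\eta)
=\bigoplus_{\eta\in\Omega}\Hom_{B_1}(N_\Omega,(p-1)\rho+\eta).
\]
The $U_1$-coinvariants of $N_\Omega$ have weights $(p-1)\rho+\eta'$ with
$\eta'\in\Omega$. The weights of the right side are therefore the differences
$\eta-\eta'$ that lie in $p\Lambda$, and these are zero.
\end{proof}

\para{2.4}
Now let $G$ be arbitrary. Choose a central extension $\hat G$ of $G$ by a split
torus such that $\hat G$ has simply connected derived group \cite[2.1]{GK17}.
The groups $U$ and $U^+$ are unchanged, $\hat G_1$ maps onto $G_1$, and
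$\Lambda$ is a direct summand of the character group $\hat\Lambda$. In
particular $\Lambda/p\Lambda\subset\hat\Lambda/p\hat\Lambda$. We apply
(2.1)--(2.3) to $\hat G$, bearing in mind that a $\hat G$-module with weights in
$\Lambda$ is a $G$-module. Recall that $\Omega$ is admissible if it is a
$W$-stable subset of $\Lambda\cap\Pi$ that contains $0$ and injects into
$\Lambda/p\Lambda$.

\begin{thm}
{\rm(i)} For every admissible $\Omega$ there is a $B$-splitting $\Phi_\Omega$,
preserving $\Dist(T)$, such that
\[
\Phi_\Omega(1)=\sum_{\eta\in\Omega}\mu_\eta,\qquad
\Phi_\Omega(x)\mu_0=\mu_0\Phi_\Omega(x)=\phi(x),\qquad
(M^{\Phi_\Omega})_\lambda=\bigoplus_{\eta\in\Omega}M_{p\lambda+\eta}
\]
for all $x\in D$, all $G$-modules $M$ and all $\lambda\in\Lambda$. The module of
its triple is $\St^*\otimes N_\Omega$.

{\rm(ii)} Every $B$-splitting is conjugate by a unit of $\Dist(B_1)$ to
$\Phi_\Omega$, for a unique admissible $\Omega$.
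\end{thm}

\begin{proof}
(i) The module $N_\Omega$ has a basis $(n_\eta)_{\eta\in\Omega}$ over
$\Dist(U_1)$, with $n_\eta$ of weight $(p-1)\rho+\eta$. We choose it in each
summand $T_\nu$ separately, with $n_0=v_+$. Put
\[
Q=\St^*\otimes N_\Omega,\qquad u_\eta=v_-\otimes n_\eta,\qquad
u=\sum_{\eta\in\Omega}u_\eta,\qquad\mu=\sum_{\eta\in\Omega}\mu_\eta .
\]
The weights of $Q$ lie in $\Lambda$. The vector $u_\eta$ has weight $\eta$, so
$\mu_\eta u=u_\eta$. Hence $a\mapsto au$ maps $\Dist(T_1)\mu$ bijectively onto
the $T$-submodule spanned by the $u_\eta$, and $\Dist(B_1)\mu$ bijectively onto
the $B$-submodule $v_-\otimes N_\Omega$. By $(*)$ it maps $D_1\mu$ bijectively
onto $Q$. Projection to $\St^*\otimes T_0$ followed by the natural pairing is a
$G$-linear form with value $1$ on $u$. So $(Q,u,\mu)$ is a triple, and by (1.3)
its splitting $\Phi_\Omega$ preserves $\Dist(B)$ and $\Dist(T)$. An element
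$f\in\Hom_{G_1}(Q,M)$ has weight $p\lambda$ exactly when
$f(u_\eta)\in M_{p\lambda+\eta}$ for all $\eta$. This gives the weight spaces.

The decomposition of $N_\Omega$ into $T_0$ and the other $T_\nu$ decomposes the
$D$-module $\Hom_{D_1}(Q,D)\simeq\mu D$ as $\mu_0D\oplus(\mu-\mu_0)D$. Hence
$\Phi_\Omega(x)$ commutes with $\mu_0$, and
$\Phi_\Omega(x)\mu_0=\Phi_{\{0\}}(x)$. For $\Omega=\{0\}$ we have
$u=v_-\otimes v_+$, so $\pi(E_i^{(s)})$ is $E_i^{(s)}\mu_0$ for $s<p$ and is $0$
for $s\geq p$. As in \cite[2.3]{GK18}, formula (1.3.1) gives
\[
\Phi_{\{0\}}(E_i^{(n)})=\sum_{s<p}(-1)^s\binom{pn}{s}E_i^{(pn)}\mu_0
=E_i^{(pn)}\mu_0 .
\]
Likewise $\Phi_{\{0\}}(F_i^{(n)})=F_i^{(pn)}\mu_0$. For $h\in\Dist(T)$ we have
$\pi(h)=\varepsilon(h)\mu_0$, whence $\Phi_{\{0\}}(\Fr\,h)=h\mu_0$. These are
the formulas that define $\phi$.

(ii) Let $(Q,u,\mu)$ be the triple of a $B$-splitting. By (1.3),
$\mu\in\Dist(B_1)$ and $Q'=\Dist(B_1)u$ is a $B$-submodule. Since
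$D_1\mu=\Dist(U_1^+)\otimes\Dist(B_1)\mu$, Proposition 2.1 applies, and we may
assume that $Q=\St^*\otimes N$ and $Q'=v_-\otimes N$.

As a $B_1$-module, $Q'$ is a direct summand of $\Dist(B_1)$. So it is free over
$\Dist(U_1)$, and its $U_1$-coinvariants are a direct summand of the $T_1$-module
$\Dist(T_1)$. The $T$-weights of these coinvariants therefore have multiplicity
one and form a set $\Omega$ that injects into $\Lambda/p\Lambda$. This set
contains $0$, because $\tau$ is nonzero on $Q'$. Now $N$ is free over
$\Dist(U_1)$, with character $\ch\St\cdot\sum_{\eta\in\Omega}e^\eta$. By (2.3),
$\Omega$ is admissible and $N\simeq N_\Omega$. By (1.4), the splitting is
conjugate to $\Phi_\Omega$. Finally, $\Omega$ is determined by $\ch Q$, which
depends only on the conjugacy class.
\end{proof}

\para{2.5}
Let $V$ be a $G$-module with character $\sum_{\eta\in\Omega}e^\eta$, where
$\Omega$ contains $0$ and injects into $\Lambda/p\Lambda$. Choose a basis of
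weight vectors $v_\eta$, and write
\[
E_i^{(s)}v_\eta=a_{i,s}(\eta)\,v_{\eta+s\alpha_i},\qquad
F_i^{(s)}v_\eta=b_{i,s}(\eta)\,v_{\eta-s\alpha_i},
\]
a coefficient being zero when the new weight is not in $\Omega$.

\begin{thm}
The module $V$ is semisimple and $\Omega$ is admissible. There is a triangular
splitting $\Phi$, conjugate to $\Phi_\Omega$, with
$M^\Phi\simeq(V^*\otimes M)^\phi$ and
\begin{align*}
\Phi(E_i^{(n)})&=\sum_{\eta\in\Omega}\sum_{s=0}^{pn}
(-1)^sa_{i,s}(\eta)\,\mu_\eta E_i^{(pn-s)},\\
\Phi(F_i^{(n)})&=\sum_{\eta\in\Omega}\sum_{s=0}^{pn}
(-1)^sb_{i,s}(\eta)\,\mu_\eta F_i^{(pn-s)} .
\end{align*}
Every triangular splitting arises in this way. Thus the triangular splittings,
up to conjugation by units of $\Dist(T_1)$, correspond bijectively to the
admissible $\Omega$ for which $\sum_{\eta\in\Omega}e^\eta$ is the character of a
$G$-module.
\end{thm}

\begin{proof}
By (2.3), $\Omega$ is admissible and $\St\otimes V\simeq N_\Omega$. Since
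$\Omega\subset\Pi$, the $\SL_2$ attached to any root has only restricted
composition factors on $V$. So the set of weights of each $G$-composition factor
of $V$ is saturated, and contains the minimal dominant weight of its coset
modulo $\bbZ R$. As all weights have multiplicity one, distinct composition
factors lie in distinct cosets. Hence $V$ is semisimple.

Take $Q=\St^*\otimes\St\otimes V$, $u=v_-\otimes v_+\otimes\sum v_\eta$ and
$\mu=\sum\mu_\eta$. By $(*)$, $D_1\mu\to Q$ is bijective and
\[
\Dist(B_1)u=v_-\otimes\St\otimes V,\qquad
\Dist(B_1^+)u=\St^*\otimes v_+\otimes V .
\]
These are stable under $B$ and $B^+$ respectively. The linear form used in (2.4)
is nonzero on $v_-\otimes N_\Omega=\Dist(B_1)u$, hence on $u$. So we have a
triple. Its splitting $\Phi$ is triangular, and is conjugate to $\Phi_\Omega$ by
(1.4). We have
\[
\Hom_{D_1}(Q,M)=\Hom_{D_1}(\St^*\otimes\St,\Hom_\Bbbk(V,M))
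\simeq\mu_0\Hom_\Bbbk(V,M),
\]
and $D$ acts on the untwist of the last space through $\phi$. Here $m\in\mu M$
corresponds to the map $v_\eta\mapsto\mu_\eta m$. Apply $E_i^{(pn)}$ or
$F_i^{(pn)}$ to this map and evaluate at $\sum v_\eta$. Taking $M=D$ gives the
two formulas.

Conversely, let $\Phi$ be triangular, with triple $(Q,u,\mu)$. It preserves
$\Dist(T)=\Dist(B)\cap\Dist(B^+)$. As in (2.4), write $Q=\St^*\otimes N$ with
$\Dist(B_1)u=v_-\otimes N$. By (1.3), $\Dist(T_1)u=v_-\otimes N'$ for a subspace
$N'$ spanned by weight vectors. The map $\Dist(U_1)\otimes N'\to N$ is
bijective, and $\Dist(U_1^+)(v_-\otimes N')$ is stable under $B^+$. We claim
that, for $y\in N$ and $n\geq1$,
\begin{equation}
E_i^{(pn)}(v_-\otimes y)=\sum_{j=0}^{p-1}(-1)^j
E_i^{(j)}\bigl(v_-\otimes E_i^{(pn-j)}y\bigr).
\end{equation}
Indeed $E_i^{(a)}v_-=0$ for $a\geq p$, and for $a<p$ the coefficient of
$E_i^{(a)}v_-\otimes E_i^{(pn-a)}y$ on the right is
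\[
\sum_{j=a}^{p-1}(-1)^j\binom{pn-a}{j-a}=(-1)^{p-1}\binom{pn-a-1}{p-1-a}=1
\]
in $\Bbbk$. For $y\in N'$, the left side of (1) lies in
$\Dist(U_1^+)(v_-\otimes N')$. By $(*)$ it follows that $E_i^{(pn-j)}y\in N'$
for all $n\geq1$ and $0\leq j<p$. So $N'$ is stable under all the $E_i^{(m)}$,
and hence under $B^+$. A second application of (2.1) gives $N=\St\otimes V$ and
$N'=v_+\otimes V$. Then $u=v_-\otimes v_+\otimes v$, where $v$ generates $V$
over $\Dist(T_1)$. Thus $v$ is the sum of a basis of weight vectors, and the
weights of $V$ form the set $\Omega$ of (2.4). This is the triple considered
above. The last assertion follows from (1.4), since $V$ is determined by
$\Omega$.
\end{proof}

\para{2.6}
{\it Examples.} (i) For $G=\SL_2$ and $p$ odd, an admissible set consists of $0$
and of at most one of $\{\pm a\}$, $\{\pm(p-a)\}$ for each $0<a<p/2$. There are
thus $3^{(p-1)/2}$ classes of $B$-splittings, and $2^{(p-1)/2}$ of them are
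unital.

(ii) For $G=\GL_n$ and any $p$, the module
$V=\Bbbk[t_1,\dots,t_n]/(t_1^p,\dots,t_n^p)$ has $\Omega=\{0,\dots,p-1\}^n$. It
gives a unital triangular splitting.

(iii) In type $E_8$ no nontrivial restricted simple module has all its weight
spaces of dimension one \cite[6.1]{S}, \cite{ZS}. So $\phi$ is the only
triangular splitting. On the other hand $\Lambda=\bbZ R$, and $\Pi$ is the
interior of a fundamental domain for $p\bbZ R$. Hence the whole of
$\Lambda\cap\Pi$ is admissible. The corresponding $B$-splitting retains
$p^8-O(p^7)$ of the $p^8$ classes of weights, whereas $\phi$ retains one.

\heading{$3^\circ$ Contractions}

\para{3.1}
For any splitting $\Phi$, it follows from (1.3) that the contraction
$M\mapsto M^\Phi$ is exact and that
$(M\otimes M'^{[1]})^\Phi\simeq M^\Phi\otimes M'$. For $\Phi=\phi$ the next
result is in \cite{GK18,A,GK17}; given (2.4), the same argument applies.

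\begin{thm}
Contraction by a $B$-splitting preserves the modules with a good filtration, the
modules with a Weyl filtration, and the tilting modules. So does contraction by
any splitting whose module $Q$ is $\St^*\otimes N$ with $N$ tilting.
\end{thm}

\begin{proof}
By (2.4) it is enough to prove the second assertion, and we may work with
$\hat G$. We have $M^\Phi=\Hom_{G_1}(\St^*,N^*\otimes M)^{[-1]}$. Tensoring with
$N^*$ preserves both kinds of filtration \cite[II.4.21]{J}. Write
$\St^*=L((p-1)\rho')$ with $\rho'=-w_0\rho$. The exact functor
$\Hom_{G_1}(\St^*,?)^{[-1]}$ sends
$\nabla((p-1)\rho'+p\lambda)\simeq\St^*\otimes\nabla(\lambda)^{[1]}$ to
$\nabla(\lambda)$ \cite[II.3.19]{J}, and by linkage it kills the other induced
modules. The same holds for Weyl modules.
\end{proof}

\para{3.2}
Let $\Phi=\Phi_\Omega$. Since $\Phi$ preserves $\Dist(B)$, it also contracts
$B$-modules. The computation in (1.3) gives
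$M^\Phi=\Hom_{B_1}(v_-\otimes N_\Omega,M)^{[-1]}$ for a $B$-module $M$. In
particular, for $\eta\in\Omega$ the character $p\lambda+\eta$ contracts to
$\lambda$. Contracting the evaluation map and applying Frobenius reciprocity, we
obtain a natural $G$-linear map
\[
\Psi_M:(\ind_B^GM)^\Phi\to\ind_B^G(M^\Phi).
\]
For $\Phi=\phi$ this is the map of \cite{KL} and \cite[(3.4)]{GK11}, which is
zero on characters outside $p\Lambda$. When $\Phi$ is unital, the following
statement covers every dominant weight.

\begin{prop}
If $\xi=p\lambda+\eta$ is dominant and $\eta\in\Omega$, then
$\Psi_\xi:\nabla(\xi)^\Phi\to\nabla(\lambda)$ is surjective.
\end{prop}

\begin{proof}
We work with $\hat G$. For a $B$-module $X$ we have
$((\ind_B^GX)^{G_1})^{[-1]}\simeq\ind_B^G((X^{B_1})^{[-1]})$, since the two
sides are right adjoint to the same functor. Taking
$X=N_\Omega^*\otimes((p-1)\rho+\xi)$ gives
\[
\nabla(\lambda)\simeq\Hom_{G_1}(N_\Omega,\nabla((p-1)\rho+\xi))^{[-1]}.
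\]
On the other hand
$\nabla(\xi)^\Phi=\Hom_{G_1}(N_\Omega,\St\otimes\nabla(\xi))^{[-1]}$. The cup
product $\St\otimes\nabla(\xi)\to\nabla((p-1)\rho+\xi)$ is compatible with
evaluation, so it induces $\Psi_\xi$. It is surjective \cite[II.14.20]{J}, and
$N_\Omega$ is projective over $G_1$.
\end{proof}

\heading{$4^\circ$ Unital splittings}

From now on $G$ is simple and simply connected, with fundamental weights
$\omega_i$, so that $\St^*\simeq\St$. Types $B_n$, $C_n$, $D_n$ are taken with
$n\geq3$, $n\geq2$, $n\geq4$ respectively. If $\Phi$ is a unital splitting, then
$M^\Phi$ is a new $G$-module structure on the whole of $M$. Moreover, by (1.2),
multiplication $\Dist(H_1)\otimes\Phi(\Dist(H))\to\Dist(H)$ is then bijective
whenever $\Phi$ preserves $\Dist(H)$.

\para{4.1}
By (2.4), a unital $B$-splitting exists if and only if some admissible set maps
onto $\Lambda/p\Lambda$.

\begin{thm}
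{\rm(i)} There is a unital $B$-splitting if and only if $G$ has type $A_{n-1}$
with $p\nmid n$, or type $B_n$, $C_n$ or $D_n$ with $p\ne2$.

{\rm(ii)} There is a unital triangular splitting if and only if $G$ has type
$A_{n-1}$ with $p\nmid n$, or type $C_n$ with $p\ne2$.
\end{thm}

\begin{proof}
Let $G=\SL_n$ with $p\nmid n$. The group
$\Lambda/p\Lambda=\bbF_p^n/\bbF_p(1,\dots,1)$ is identified with the vectors of
sum zero in $\bbF_p^n$. The homogeneous components of
$\Bbbk[t_1,\dots,t_n]/(t_1^p,\dots,t_n^p)$ of degree divisible by $p$ therefore
form a module $V$ whose weights represent each class once. By (2.5) it gives a
unital triangular splitting.

In types $B_n$, $C_n$, $D_n$ the standard lattice $\bbZ^n$ has index at most $2$
in $\Lambda$. For $p$ odd the cube
$\Omega=\{x\in\bbZ^n\mid|x_j|\leq(p-1)/2\text{ for all }j\}$ is thus admissible
and maps onto $\Lambda/p\Lambda$. In type $C_n$ the modules
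$L(\frac{p-1}2\omega_n)$ and $L(\omega_{n-1}+\frac{p-3}2\omega_n)$ have
dimensions $(p^n\pm1)/2$ and one-dimensional weight spaces \cite{ZS}. Their
weights lie in $\Omega$ and in different cosets of $\bbZ R$. So their direct sum
has character $\sum_{\eta\in\Omega}e^\eta$, and (2.5) applies. This proves that
the conditions in (i) and (ii) are sufficient.

Now suppose that an admissible $\Omega$ maps onto $\Lambda/p\Lambda$. Then each
$\eta\in\Omega$ has the same stabilizer in $W$ as its class. If $G=\SL_n$ with
$p\mid n$, the class of $\rho=(n-1,\dots,1,0)$ is nonzero and is fixed by the
cyclic shift. But this shift fixes no nonzero element of $\Lambda$, a
contradiction.

Next let $G$ be exceptional, or of type $B_n$, $C_n$, $D_n$ with $p=2$. Let
$\alpha_0^\vee=\sum n_i\alpha_i^\vee$ be the highest coroot. Some $n_i$ equals
$2$, and in the exceptional types another equals $3$. So we can write
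$p=\sum n_ia_i$ with integers $a_i\geq0$ such that $a_i=0$ whenever $n_i=1$. The
closed fundamental alcove $C$ is the simplex with vertices $0$ and
$p\omega_i/n_i$. Let $C'$ be the face spanned by the vertices outside
$p\Lambda$, that is, those with $n_i>1$. It contains $\nu=\sum a_i\omega_i$, and
it does not meet $\Pi$, since $\alpha_0^\vee$ takes the value $p$ on it. By
assumption there is a dominant $\eta\in\Omega\subset\Pi$ with $\eta=g\nu$ for
some $g\in W\ltimes p\Lambda$. Write $g=g'g''$ with $g'\in W_p$ and $g''C=C$.
The points $\eta$ and $g''\nu$ of $C$ are conjugate under $W_p$, hence equal.
But $g''$ preserves $p\Lambda$, and therefore $C'$. So $\eta\in C'$, a
contradiction. This proves (i).

It remains to exclude types $B_n$ and $D_n$ with $p$ odd in (ii). By (2.5) we
would have a module $V$ of dimension $p^n$ which is a sum of distinct restricted
simple modules with one-dimensional weight spaces. In these types the only such
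simple modules are the trivial, the vector and the spin or half-spin modules
\cite[6.1]{S}, \cite{ZS}. Hence $\dim V\leq 2n+2+2^n<3^n$, which is impossible.
\end{proof}

\para{4.2}
In the cases of Theorem 4.1(i), the tilting module $\St\otimes N_\Omega$ is free
of rank one over $D_1$. In types $A$ and $C$ this survives in the remaining
characteristics, although compatibility with $B$ does not.

\begin{prop}
Let $G=\SL_n$ with $p\mid n$, or $G=\Sp_{2n}$ with $p=2$. There is a tilting
module $N$ such that $\St\otimes N$ is free of rank one over $D_1$.
\end{prop}

\begin{proof}
Let $z_\eta$ be the class of $Z_\eta$ in the Grothendieck group of
$G_1$-modules; it depends only on $\eta$ modulo $p\Lambda$. The module $Z_\eta$
is freely generated over $\Dist(U_1^+)$ by a vector $z$ of weight
$\eta-(p-1)\rho$ \cite[II.9.2]{J}. By $(*)$, $v_+\otimes z$ generates
$\St\otimes Z_\eta$, so $\St\otimes Z_\eta\simeq D_1\mu_\eta$. Since $\St$ is
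projective, the $G_1$-module $\St\otimes N$ depends only on the class of $N$. It
therefore suffices to find a tilting module of class
$\sum_{\eta\in\Lambda/p\Lambda}z_\eta$.

Let $G=\Sp_{2n}$ and $p=2$. Write $x_j^{\pm1}$ for the characters of $T$ on
$\Bbbk^{2n}$, and put $y_j=x_j+x_j^{-1}$. For $\lambda=\rho-\omega_n$, the
weight $\lambda+\rho=(2n-1,\dots,3,1)$ is the smallest strictly dominant weight
with odd entries. So $\nabla(\lambda)$ is simple by linkage, and hence tilting.
Weyl's formula gives $\ch\nabla(\lambda)=\prod_{j<k}(y_j+y_k)$ and
$\ch\St=\ch\nabla(\lambda)\cdot\prod_jy_j$. The exterior algebra
$\bigwedge\Bbbk^{2n}$ is tilting \cite[Appendix A]{D94}, with character
$\prod_j(y_j+2)$. For $N=\nabla(\lambda)\otimes\bigwedge\Bbbk^{2n}$ we obtain
\[
\ch N\cdot\prod_j(1+x_j^2)=\ch\St\cdot\prod_j(1+x_j)^2 .
\]
The $x_j^2$ are characters of $G_1T$ that are trivial on $G_1$, and each class
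modulo $2\Lambda$ occurs $2^n$ times in $\prod_j(1+x_j)^2$. So $2^n$ times the
class of $N$ is $2^n\sum z_\eta$, as required.

Let $G=\SL_n$ with $n=pm$. We construct modules for $\GL_n$, with
$\rho=(n-1,\dots,0)$ and $\Omega=\{0,\dots,p-1\}^n$, and then restrict them.
Identify $\Omega$ with $\bbF_p^n$. Translation by $\bbF_p(1,\dots,1)$ permutes
its $W$-orbits freely, except for the orbit $\mathcal O$ of vectors in which
each value occurs $m$ times. Taking one module $T_\nu$ for each free family of
orbits accounts for all the classes in $\Lambda/p\Lambda$ outside the image of
$\mathcal O$. The remaining classes are represented by the set $\mathcal O'$ of
elements of $\mathcal O$ with last entry $p-1$. We need a tilting module of
class $\sum_{\xi\in\mathcal O'}z_\xi$.

Put $\epsilon=(0,\dots,0,1)$. Let $L(\lambda)$, with $\lambda$ restricted, be a
composition factor of $Z_{-\epsilon}$ over the Frobenius kernel. By (2.2),
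exactly $n-1$ entries of $\lambda+\rho$ are multiples of $p$. Successive entries
differ by at most $p$, so these $n-1$ entries are all the multiples of $p$ in
the interval spanned by $\lambda+\rho$. If $\lambda'\leq\lambda$ is dominant and
linked to $\lambda$, then $\lambda'+\rho$ has distinct entries in this interval,
with the same sum, and $n-1$ of them are multiples of $p$. So
$\lambda'=\lambda$, and $L(\lambda)$ is tilting. The direct sum $N_1$ of these
composition factors is thus a tilting module of class $z_{-\epsilon}$.

The vectors $\xi-(p-1)\epsilon$, for $\xi\in\mathcal O'$, are $W$-conjugate to
one dominant $\nu\in\Omega$. The class of $N_1\otimes T(\nu)$ is
$\sum_\eta\dim T(\nu)_\eta\,z_{\eta-\epsilon}$. By linkage, the terms with
$\eta-\epsilon\in\mathcal O+p\bbZ^n$ give the class of a direct summand, which
is tilting. Every weight $\eta$ of $T(\nu)$ lies in $\Omega$, and the sum of its
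entries is $p-1$ less than that of an element of $\mathcal O$. If its last entry
is positive, then $\eta-\epsilon\in\Omega\setminus\mathcal O$. So the weights
that contribute are exactly the $\xi-(p-1)\epsilon$ with $\xi\in\mathcal O'$.
Each has multiplicity one, and the summand has the required class.
\end{proof}

\para{4.3}
Let $G_r$ be the kernel of $Fr^r$. On $G$-structures for its regular module,
compare the Hopf complements of \cite{D80}.

\begin{cor}
Let $G$ have type $A$ or $C$ with $p$ arbitrary, or type $B$ or $D$ with
$p\ne2$. Then there is a unital splitting whose contraction preserves good
filtrations, Weyl filtrations and tilting modules. For every $r\geq1$, the left
regular module $\Dist(G_r)$ is the restriction of a tilting $G$-module.
\end{cor}

\begin{proof}
By (4.1) and (4.2) there is a tilting module $N$ such that $Q=\St\otimes N$ is
freely generated over $D_1$ by a vector $u$. The $G_1$-coinvariants of $Q$ form
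a one-dimensional $G$-module, which is trivial. So $(Q,u,1)$ is a triple, and
(3.1) gives the first assertion.

Put $Q_1=Q$ and $Q_r=Q\otimes Q_{r-1}^{[1]}$. By induction $Q_r$ is tilting
\cite[II.3.19, II.4.21]{J}. For a $G_r$-module $M$ we have
\[
\Hom_{G_r}(Q_r,M)=\Hom_{G_{r-1}}(Q_{r-1},\Hom_{G_1}(Q,M)^{[-1]}).
\]
By induction this is exact in $M$ and has dimension $\dim M$. So $Q_r$ is
projective over $G_r$ with the same head as the regular module.
\end{proof}

The last assertion would also follow from Donkin's tilting module conjecture.
That conjecture holds for $p\geq2h-4$, where $h$ is the Coxeter number, but it
fails for $\Sp_{2n}$ with $n\geq3$ and $p=3$ (see \cite{BNPS}), a case covered
by the corollary. We do not know whether the corollary holds for all spin groups
in characteristic $2$, or for all exceptional groups when $p<2h-4$. By
Theorem 4.1, a splitting proving it could not preserve $\Dist(B)$.

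\end{document}
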